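\documentclass{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\z}{\mathbb Z}
\newcommand{\aaa}{{\bm a}}
\newcommand{\xx}{{\bm x}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\df}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\medskip\noindent{\bf (Case #1)}}

\begin{document}
\title{The pentagonal theorem of sixty-three via ternary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Ju and Kim that twenty-two integers, the largest being $63$, decide whether a weighted sum of pentagonal numbers is universal. Their computer calculations on genera of quaternary lattices are replaced by explicit identities between ternary forms, which can be checked by hand. As in their proof, small integers are treated by direct enumeration.
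\end{abstract}
\maketitle

\section{Introduction}

Fermat's claim that $m$ polygonal numbers of order $m$ suffice to write any positive integer was established by Lagrange for squares, by Gauss for triangular numbers, and by Cauchy in general. For weighted sums one asks instead for a finite test of universality. Such tests are provided by the $15$-Theorem \cite{B} for squares and by Bosma and Kane \cite{BK} for triangular numbers.

Put $P_5(x)=(3x^2-x)/2$ and, for a vector $\aaa=(a_1,\dots,a_k)$ of positive integers, $P_{5,\aaa}(\xx)=\sum a_iP_5(x_i)$. This sum \emph{represents} the values it takes at non-negative integers $x_i$, and is \emph{universal} if it represents every $N\ge0$. We reprove the following result.

\begin{thm}[Ju and Kim \cite{JK}]\label{main}
A necessary and sufficient condition for $P_{5,\aaa}$ to be universal is that it represent every element of
$$S=\{1,2,3,4,6,7,8,9,11,13,14,17,18,19,23,28,31,33,34,39,42,63\}.$$
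\end{thm}

Bhargava's escalation \cite{B} leads, as in \cite{JK}, to the set $\mathcal A$ of the $34$ vectors $(a_1,a_2,a_3,a_4)$ with $a_3\le a_4\le\tau$, where
\begin{equation}\label{truant}
\begin{array}{c|cccccc}
(a_1,a_2,a_3)&(1,1,1)&(1,1,2)&(1,1,3)&(1,2,2)&(1,2,3)&(1,2,4)\\\hline
\tau&4&9&7&6&9&8
\end{array}
\end{equation}
For $\aaa\in\mathcal A$ write $A=a_1+a_2+a_3+a_4$. The substance of the proof is the next statement.

\begin{thm}\label{large}
For $\aaa\in\mathcal A$, the sum $P_{5,\aaa}$ represents every $N\ge M_\aaa$. Here $M_{(1,1,2,5)}=6000$, and otherwise $M_\aaa=3(2A-1)(3W-1)^2$ with $W$ as in Table \ref{T1} or \ref{T2}.
\end{thm}

Cauchy's method asks for an integer solution of
\begin{equation}\label{sys}
\sum_{i=1}^4a_ix_i^2=a,\qquad \sum_{i=1}^4a_ix_i=b.
\end{equation}
Ju and Kim regard this as a representation of a binary lattice by a quaternary one, with the image of one vector prescribed. They must then move representations between the classes of a quaternary genus, and between the orbits of vectors of norm $A$. They do so by a MAGMA search over rational isometries and cosets, with moduli up to $66$. We work instead with
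$$D(\xx)=\sum_{i<j}a_ia_j(x_i-x_j)^2,$$
which depends on only three differences. In most cases, \emph{any} solution of $D(\xx)=Aa-b^2$ yields a solution of \eqref{sys} (Lemma \ref{cauchy}). We are also free to choose $a$ so that $Aa-b^2$ has a convenient factor. It then suffices to exhibit inside $D$ a multiple of a classical diagonal form, or of the forms of one small genus.

\begin{rmk}
(1) The reduction to ternary forms is Cauchy's for $(1,1,1,1)$; see \cite{N}. Meng and Sun \cite{MS} used it for $(1,1,2,2)$, $(1,1,1,3)$ and $(1,1,2,4)$, and Case 1 below is essentially their argument. Krachun and Sun \cite{KS} treated four more vectors by ternary forms on the hyperplane $\sum a_ix_i=0$, also forcing factors into the number to be represented. Their approach requires $A\mid b$ and gives much larger bounds.

(2) No lemma of \cite{JK} is used. We do use the outcome of their direct enumeration of small values; Section \ref{esc} says exactly what is needed. References to \cite{JK} are to the arXiv version.

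(3) For $(1,2,4,5)$, only eight classes of $N$ modulo $12$ are covered in \cite{JK}, which makes the auxiliary vector $(1,2,4,12)$ necessary. We cover all classes. Since $M_{(1,2,4,5)}<10^7$, the check reported in \cite[Remark 1.3]{JK} now proves the conjecture made there, that this sum misses only $13$.
\end{rmk}

Section \ref{pre} collects facts on ternary forms and Section \ref{lemmas} carries out the reduction. Theorems \ref{large} and \ref{main} are proved in Sections \ref{pf} and \ref{esc}.

\section{Preliminaries and general tools}\label{pre}

We write $[c_1,\dots,c_6]$ for $c_1x^2+c_2y^2+c_3z^2+c_4yz+c_5xz+c_6xy$, and $\df{c_1,c_2,c_3}$ for a diagonal form. The variables of a quadratic form range over $\z$.

\begin{thm}[see {\cite[pp.~112--113]{D}}]\label{dickson}
Each form below represents all positive integers except those shown beside it.
$$\begin{array}{ll@{\qquad}ll}
\df{1,1,1},\ \df{1,2,2}&4^k(8l+7)&\df{1,3,3}&9^k(3l+2)\\
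\df{1,1,3}&9^k(9l+6)&\df{1,5,5}&4^k(8l+7),\ 5l\pm2\\
\df{1,1,5}&4^k(8l+3)&\df{2,3,6}&4^k(8l+7),\ 3l+1\\
\df{1,2,4}&4^k(16l+14)&\df{3,4,12}&9^k(3l+2),\ 4l+1,\ 4l+2\\
\df{1,2,6}&4^k(8l+5)
\end{array}$$
\end{thm}

If a positive ternary form $F$ represents $n>0$ over every $\z_p$, then some form in its genus represents $n$ \cite[102:5]{O}. A list of classes in the genus is shown to be complete by the mass formula \cite{CS}, which reads
\begin{equation}\label{mass}
\sum_{[F']\subset\operatorname{gen}F}\frac1{|O(F')|}=\frac1{24}\prod_p\mu_p .
\end{equation}
We need the following local factors, where $u$ and $u_i$ denote units. For odd $p$, we have $\mu_p=1$ if $F$ is unimodular over $\z_p$. If $F\cong\df{u_1,u_2,pu_3}$ or $\df{u_1,pu_2,pu_3}$, then $\mu_p=(p+1)/2$ in the isotropic case and $(p-1)/2$ otherwise. If $F\cong\df{u_1,pu_2,p^2u_3}$, then $\mu_p=(p^2-1)/4$. At $2$, eight types occur.
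\begin{equation}\label{types}
\begin{array}{clcl}
\text{type}&F\text{ over }\z_2&\mu_2&\text{represents over $\z_2$}\\\hline
\rm a&ux^2+yz&1&\text{all }n\\
\rm b&3x^2+4yz&1&n\equiv0,3\Mod4\\
\rm c&\df{1,1,1}&1/2&n\equiv1,2\Mod4\\
\rm d&x^2+xy+y^2+2uz^2&1/2&n\text{ odd}\\
\rm e&\df{1,-1,-1}&3/2&\text{all }n\\
\rm f&\df{4,-1,-1}&3/2&n\not\equiv1\Mod4\\
\rm g&\df{1,3,10}&3/2&n\not\equiv0,2\Mod8\\
\rm h&\df{3,28,40}&3&n\equiv3\Mod4
\end{array}
\end{equation}

Three classes will be removed by a parity argument of a familiar kind (compare \cite{K}).

\begin{lem}\label{cover}
Every integer represented by a form on the left below is represented by one of the forms on its right:
\begin{align*}
[4,4,4,-3,-3,-3](x,y,z)&=[1,3,11,0,0,1](2x-y-z,\tfrac{y+z}2,\tfrac{y-z}2),\\
[5,8,8,3,2,2](x,y,z)&=[5,5,13,0,0,3](x+\tfrac{y+z}2,-y-z,\tfrac{y-z}2)\\
&=[2,5,33,-6,-2,-1](-2y,x+\tfrac z2,\tfrac z2),\\
[5,20,20,-37,2,2](x,y,z)&=[1,3,77,0,0,1](2x,-x-\tfrac{y+z}2,\tfrac{y-z}2)\\
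&=[5,5,9,-2,-2,-1](x+\tfrac z2,2z-2y,\tfrac z2).
\end{align*}
\end{lem}
\begin{proof}
The identities follow by expansion. The first form is symmetric in $x,y,z$, so we may assume $y\equiv z\Mod2$. The other two are symmetric in $y,z$, so we may assume that $y\equiv z\Mod2$ or that $z$ is even.
\end{proof}

\section{Lemmas}\label{lemmas}

Fix $\aaa\in\mathcal A$ and $N$. To each integer $a$ we attach
$$b=3a-2N,\qquad d=Aa-b^2.$$
A solution of \eqref{sys} then has $P_{5,\aaa}(\xx)=N$. Call $a$ \emph{good} if $d\le0$ or \eqref{sys} is solvable in $\z^4$. With $\ell(\xx)=\sum a_ix_i$, we have
$$D(\xx)=A\sum a_ix_i^2-\ell(\xx)^2 .$$
A triple $(x_1,x_2,x_3)$ will stand for $(x_1,x_2,x_3,0)$.

\begin{lem}\label{cauchy}
Suppose that $D(\xx)=d$ with $\xx\in\z^4$. If $\ell(\xx)\equiv\pm b\Mod A$, then $a$ is good. This congruence is automatic if $A\in\{5,6,7,10,11,13,14\}$, and also in each of the cases
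$$A\in\{4,8\},\ 2\nmid b;\qquad A=9,\ 3\nmid b;\qquad A=12,\ 2\mid b;\qquad A=15,\ 5\mid b.$$
\end{lem}
\begin{proof}
Neither a change of sign nor a translation by $(1,1,1,1)$ affects $D$. So we can arrange that $\ell(\xx)=b$, and then $D(\xx)=d$ gives $\sum a_ix_i^2=a$.

For the second assertion put $\ell=\ell(\xx)$. As $\sum a_ix_i^2\equiv\ell$ and $a\equiv b$ modulo $2$, the equation $D(\xx)=d$ gives
$$(\ell-b)(\ell+b-A)\equiv0\Mod{2A}.$$
The two factors differ by $2b-A$. In each listed case this forces $A$ to divide one of them.
\end{proof}

Next comes the usual positivity argument (compare \cite{N,MS,JK}).

\begin{lem}\label{window}
If any $W$ consecutive integers include a good one and $N\ge3(2A-1)(3W-1)^2$, then $P_{5,\aaa}$ represents $N$.
\end{lem}
\begin{proof}
Put $\nu=24N+A$ and $\beta=6b-A=18a-12N-A$, so that $A\nu-\beta^2=36d$. The interval
\begin{equation}\label{int}
\sqrt{(A-1)\nu}-7<\beta<\sqrt{A\nu}
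\end{equation}
has length greater than $7+\sqrt{\nu/(4A-2)}>18W$. Hence it contains $\beta$ for some good $a$. For this $a$ we have $d>0$, so \eqref{sys} has a solution. The numbers $y_i=6x_i-1$ satisfy $\sum a_iy_i^2=\nu$ and $\sum a_iy_i=\beta$. If $x_j<0$, then the Cauchy--Schwarz inequality gives $\beta+7\le\sum_{i\ne j}a_iy_i\le\sqrt{(A-1)\nu}$, contrary to \eqref{int}.
\end{proof}

\begin{lem}\label{res}
Let $k\ge1$.
\begin{enumerate}
\item If $3\nmid A$, then $a\mapsto d$ permutes the residues modulo $3^k$.
\item If $A$ is odd and $a=2v$, then $v\mapsto d/2$ permutes the residues modulo $2^k$.
\item If $A\equiv2\Mod4$ and $a=2v$, then $v\mapsto d/4$ maps the residues modulo $2^k$ two-to-one onto those with the parity of $N$.
\item If $A=12$ and $6\mid a$, then $d/4=2N+1-(b/2-1)^2$, and either $d\equiv2\Mod3$ or $9\mid d$.
\end{enumerate}
\end{lem}
\begin{proof}
Replacing $a$ by $a+h$ adds $h(A-6b-9h)$ to $d$, which gives (1) and (2). In (3), replacing $v$ by $v+h$ adds $h(A/2-3b-9h)$ to $d/4$. These two factors have opposite parity, so the product is even and vanishes modulo $2^k$ for exactly two classes of $h$. Also $d/4=-N^2$ at $v=0$. Part (4) follows from $d=12a-b^2=8N+4b-b^2$.
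\end{proof}

The last lemma goes back to Jones \cite{J}.

\begin{lem}\label{jones}
Let $c\in\{2,5\}$, and let $x,y$ be multiples of $3$, not both zero. Then $x^2+cy^2=X^2+cY^2$ for some $X,Y$ prime to $3$.
\end{lem}
\begin{proof}
The map $x+y\sqrt{-c}\mapsto(x+y,x-y)$ identifies $\z[\sqrt{-c}]/(3)$ with $\mathbb F_3\times\mathbb F_3$. Let $\theta$ be $1+2\sqrt{-2}$ or $2+\sqrt{-5}$. It has norm $9$ and image $(0,\pm1)$. Write $x+y\sqrt{-c}=3^k\xi$ with $3\nmid\xi$. One of $\theta^k\xi$ and $\bar\theta^k\xi$ has exactly one zero coordinate in its image, and we take it as $X+Y\sqrt{-c}$.
\end{proof}

\section{Proof of Theorem \ref{large}}\label{pf}

Except in Case 9, we find a good $a$ among any $W$ consecutive integers and apply Lemma \ref{window}. In proving that $a$ is good we may assume $d>0$.

Cases 1--7 use the identities of Table \ref{T1}. By Lemma \ref{cauchy}, it suffices to find integers $r,s,t$ for which $D(\xx)=d$ and $\xx$ is integral. We mention the congruence on $\ell(\xx)$ only where it is not automatic. Representations by diagonal forms come from Theorem \ref{dickson}.

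\case1 The six vectors of Table \ref{T1} with $A\le8$.

Take $a$ odd, so that $d\equiv3\Mod8$, $1\Mod4$ or $7\Mod8$ according as $A=4$, $6$ or $8$. For $(1,1,3,3)$ require also $d\equiv1\Mod3$, and for $(1,1,1,3)$ require $a\equiv2\Mod3$. Then $d$ is represented by the form in the table.

For $(1,1,1,1)$ and $(1,1,2,4)$, all of $r,s,t$ are odd, and we choose signs with $r\equiv s\Mod4$. For $(1,1,2,2)$ and $(1,1,3,3)$, the sum $r+s+t$ is even. For $(1,2,2,3)$, $r$ and $t$ are odd and $s$ is even, and we choose the sign of $r$ with $t-r\equiv s\Mod4$. For $(1,1,1,3)$, one of $r,s$, say $s$, has the parity of $t$; since $d\not\equiv1\Mod3$, we can choose signs with $r\equiv s\Mod3$. Each time $\xx$ is integral.

\case2 $\aaa=(1,2,2,4)$ or $(1,1,3,4)$, where $\ell(\xx)=2r-s$ or $(r+s+3t)/2$, respectively.

For the first vector we always take $d\equiv4\Mod{16}$, which holds on a class of $a$ modulo $16$.

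Let $3\nmid N$, so that $d\equiv2\Mod3$. For the first vector, write $d/4=r^2+s^2+t^2$. We may assume $3\mid t$ and $r\equiv s\Mod3$, as required. For the second, choose $a$ modulo $4$ with $4\mid d$ and write $d/4=r^2+s^2+3t^2$, where $3\nmid rs$. Both $(2r,2s,2t)$ and $(2r,s+3t,s-t)$ represent $d$, and one of them has all entries prime to $3$. Choose signs to make these entries congruent modulo $3$. Their sum is even, so $\xx$ is integral.

Let $3\mid N$. Two classes of $a$ modulo $3$ have $9\nmid b$, and on at least one of them $d/9=a-(b/3)^2$ is prime to $3$. Represent $d/9$ by the form in the table. By symmetry we may assume $3\nmid r$, and after a change of sign $3\nmid r+s$. Then $(3r,3s,3t)$ gives an integral $\xx$ with $\ell(\xx)\equiv\pm3\equiv\pm b\Mod9$.

\case3 $\aaa=(1,2,3,3)$, where $\ell(\xx)=r+3t$.

If $3\nmid N$, choose $a$ modulo $8$ with $8\mid d$. Then $d/8\equiv1\Mod3$, so $d/8=r^2+3s^2+3t^2$ with $3\nmid r$. The three triples $(2r,2s,2t)$ and $(r\mp3s,r\pm s,2t)$ represent $d/2$. Some but not all of their middle entries are divisible by $3$. So in one triple exactly one of the last two entries is divisible by $3$. After renaming and changing signs, $3\mid t$ and $r\equiv s\Mod3$, as required.

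If $3\mid N$, take $a\equiv3\Mod9$. Then $d/18\equiv1\Mod3$ if $9\nmid b$, and $d/18\equiv\pm3\Mod9$ if $9\mid b$. Hence $d/18=r^2+3s^2+3t^2$ with $3r\equiv\pm b\Mod9$, and we use $(3r,3s,3t)$.

\case4 $\aaa=(1,1,2,8)$ or $(1,2,3,6)$.

By Lemma \ref{res}(4), one of any four consecutive multiples $a$ of $6$ gives $n=d/4\equiv3$ or $5\Mod8$. Write $n=r^2+2s^2+2t^2$; in any such representation $r$ is odd. We can arrange that $r\equiv s\equiv t\Mod3$. If $9\mid n$, we triple a representation of $n/9$. If $n\equiv2\Mod3$, then either $3\nmid rst$, or $3$ divides $r$ and just one of $s,t$, and Lemma \ref{jones} reduces this to the former case. Finally one of $s,t$, say $t$, is odd, so $\xx$ is integral.

\case5 $\aaa=(1,2,4,5)$.

Take $3\mid a$ and $b=4j$, which fixes $a$ modulo $12$. Then $n=d/8=N-2j(j-1)$. Over eight consecutive such $a$, the number $j(j-1)/2$ takes every value modulo $4$, so we can make $n\equiv5,6,7$ or $8\Mod{16}$. Then $n$ is not a square, and $n=r^2+s^2+5t^2$.

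Again we can arrange that $r\equiv s\equiv t\Mod3$. If $9\mid n$, we use $n/9$. Otherwise $n\equiv1\Mod3$, so either $3\nmid rst$, or $3$ divides $t$ and just one of $r,s$. Lemma \ref{jones} then applies because $n$ is not a square.

If $r\not\equiv s\Mod2$, we may assume $r\equiv t\Mod2$. Replacing $(s,t)$ by $(\frac{5t-2s}3,\frac{s+2t}3)$ preserves $s^2+5t^2$ and makes $r\equiv s\Mod2$. Finally, $n\not\equiv2\Mod3$ forces one of $r,s$ to be congruent to $\pm t$ modulo $3$. So we may assume $s\equiv t\Mod3$, and $\xx$ is integral.

\case6 $\aaa=(1,2,3,9)$.

The form $f=r^2+s^2-st+4t^2$ has eight isometries, and $\mu_2=\mu_3=1$, $\mu_5=3$. By \eqref{mass} it is alone in its genus, so it represents every positive integer prime to $3$. Take $5\mid b$. We need $d/10=f(r,s,t)$ with $r\equiv s\equiv t\Mod3$.

If $3\mid N$, choose $a$ modulo $9$ with $3\mid a$ and $27\nmid d$, and triple a representation of $d/90$. If $3\nmid N$, choose $a$ modulo $8$ with $8\mid d$, and write $d/40=f(r,s,t)$. Since $f\equiv r^2+(s+t)^2\equiv2\Mod3$, both $r$ and $s+t$ are prime to $3$. Now $d/10=f(2r,2s,2t)=f(2r,4t,s)$, so $d/10$ has a representation $(r,s,t)$ with $3\nmid rt(s+t)$. Replace $s$ by $t-s$ if $3\mid s$, and adjust the sign of $r$.

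\case7 $\aaa=(1,2,4,8)$, where $\ell(\xx)=r+5(t-s)/2$.

Choose $a$ modulo $32$ so that $n=d/4\equiv3\Mod8$. As $n\equiv b^2\Mod5$, we have $n=r^2+5s^2+5t^2$ with $r,s,t$ odd and $r\equiv b\Mod5$. As $n\equiv-b^2\not\equiv1\Mod3$, one of $s,t$ is congruent to $\pm r$ modulo $3$. So we may assume $s\equiv r$, and then $t\equiv b$, modulo $3$. Thus $\xx$ is integral and $\ell(\xx)\equiv b\Mod{15}$.

\case8 The nineteen vectors of Table \ref{T2}.

For each $\aaa$ the table lists inequivalent forms $F$ of one genus, and \eqref{mass} shows that the list is complete. Each $F$ either is covered by Lemma \ref{cover} or comes with vectors satisfying
$$D(x\bm u_1+y\bm u_2+z\bm u_3)=mF(x,y,z).$$
By Lemma \ref{cauchy}, it is therefore enough to make $n=d/m$ an integer that $F$ represents locally (with $b$ even if $A=12$).

At the odd primes it suffices that $q\nmid d$, where $q$ is the prime in the table, if there is one. Indeed, suppose first that $p\nmid n$. If $p\nmid A$, then $F$ has rank at least $2$ modulo $p$. If $p\mid A$, then $F\equiv-\ell^2/m$ and $n\equiv-b^2/m$ modulo $p$. Either way Hensel's lemma applies. If $p\mid n$, then $p\ne q$, and $F$ has $yz$ or $pyz$ as an orthogonal summand over $\z_p$. The only exception is $p=3$ for $(1,1,3,7)$. There $F\cong\df{-1,3u,9}$ represents all multiples of $9$, and we shall take $6\mid a$, so that Lemma \ref{res}(4) applies.

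It remains to secure $m\mid d$, $q\nmid d$ and the condition in \eqref{types}. The table gives $W$ as a product $g\cdot h$. By Lemma \ref{res}, there is a class of $a$ modulo $g$ on which $m\mid d$; if $g$ is even, we take $a$ even unless stated otherwise. We try $h$ consecutive members of this class. At most one of them has $q\mid d$ if $q\mid A$, and at most two do otherwise. This settles types a and e. The others are settled as follows.
\begin{itemize}
\item For types c and d there is no $q$, and $n$ runs through all residues modulo $4$ by Lemma \ref{res}(2).
\item For $(1,1,3,5)$ and $(1,2,3,4)$, take $a$ odd. Then $n\equiv3\Mod4$.
\item For $(1,2,2,5)$, $(1,2,3,8)$ and $(1,2,4,7)$, Lemma \ref{res}(3) shows that at least two of the $h$ members satisfy \eqref{types}, and $q\mid A$.
\item For $(1,1,3,7)$, Lemma \ref{res}(4) gives $n\equiv0$ or $3\Mod4$ on one of the classes $a\equiv0,6\Mod{12}$.
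\end{itemize}

\case9 $\aaa=(1,1,2,5)$.

Let $T$ be the largest odd integer with $T\equiv1-N\Mod3$ and $n=8N+3-10T^2>0$. Then $T\ge63$ and $n\le120T+360$. Since $n\equiv1\Mod8$ and $n\equiv2(T+1)^2\Mod3$, we can write $n=2r^2+3s^2+6t^2$ with $r$ even, $s,t$ odd and $r\equiv T+1\Mod3$. Put
$$y_3=\tfrac12(5T+r-3s),\qquad y_1,y_2=y_3+3s\pm3t,\qquad y_4=T-r,$$
with the sign of $s$ chosen to make $y_3$ odd. Then every $y_i\equiv-1\Mod6$, and
$$y_1^2+y_2^2+2y_3^2+5y_4^2=30T^2+3n=24N+9.$$
By the Cauchy--Schwarz inequality, $(y_i-5T/2)^2\le19n/8<(5T/2)^2$ for $i\le3$. Also $r^2\le n/2<T^2$. So all $y_i$ are positive, and $x_i=(y_i+1)/6$ gives a representation of $N$. \qed

\section{Universal sums of pentagonal numbers}\label{esc}

For the nineteen vectors of Table \ref{T3}, let $E_\aaa$ be the set shown there and put $C_\aaa=\min(M_\aaa,50000)$. For the other fifteen vectors in $\mathcal A$, put $E_\aaa=\emptyset$ and $C_\aaa=M_\aaa$. We need one finite fact:
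\begin{equation}\label{finite}
\text{the integers in $[0,C_\aaa)$ not represented by $P_{5,\aaa}$ are those in $E_\aaa$.}
\end{equation}
It is verified simply by listing the values of $P_{5,\aaa}$. We have not rerun this enumeration. Ju and Kim \cite[Remark 1.3, Tables 1 and 2]{JK} carried it out over ranges containing ours, apart from one short interval that is closed in Remark \ref{gap}.

\begin{proof}[Proof of Theorem \ref{main}]
Only sufficiency needs proof. Let $a_1\le\dots\le a_k$ be the coefficients of a sum that represents $S$. If the first $i$ terms miss some $t\in S$, then $k>i$ and $a_{i+1}\le t$. Thus $a_1=1$. The sums with coefficients $(1)$, $(1,1)$, $(1,2)$ miss $2$, $3$, $4$, respectively, and those in \eqref{truant} miss $\tau$. Hence $\aaa=(a_1,\dots,a_4)\in\mathcal A$. If $E_\aaa=\emptyset$, we are done by Theorem \ref{large} and \eqref{finite}.

Otherwise $\min E_\aaa\in S$, so there is a fifth coefficient $e\le\min E_\aaa\le63$. Let $N\notin S$ be missed by $P_{5,\aaa}$. Then $N<M_\aaa<6\cdot10^6$.

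If $N<50000$, then $N\in E_\aaa$. In Table \ref{T3}, each element outside $S$ exceeds its predecessor by more than $\min E_\aaa$. So $P_{5,\aaa}$ represents $N-eP_5(1)$.

If $N\ge50000$, take the largest $x$ with $N-eP_5(x)>135$. This difference is at most
$$135+e(3x+1)\le135+\sqrt{6eN}+2e<50000,$$
so $P_{5,\aaa}$ represents it. In both cases the first five terms represent $N$.
\end{proof}

\begin{rmk}\label{gap}
For $(1,2,3,7)$ the enumeration in \cite{JK} stops at $23841$, whereas $C_\aaa=50700$. A reader who runs the enumeration may skip this remark; we closed the gap by hand.

In this range, \eqref{int} admits at least two values $a$ and $a+3$ with $6\mid d$. The argument of Case 8 fails only if $d/6=7^{2k+1}u$ with $u$ a non-residue modulo $7$. If it fails for both values, then $7\mid a$ and $7\mid b$. Running through $b=441,448,\dots,637$, and discarding those $N$ for which \eqref{int} admits a third value, leaves the following values of $N/7$:
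\begin{quote}\small
3411, 3448, 3511, 3542, 3578, 3587, 3605, 3641, 3650, 3693, 3756, 3775, 3838, 3932, 4002, 4065, 4174, 4295, 4383, 4392, 4410*, 4446*, 4519*, 4622, 4685*, 4737, 4800, 4891, 5021, 5163*, 5272, 5281, 5299, 5429, 5553, 5689, 5864, 6115*, 6272, 6423, 6568, 6725.
\end{quote}
Let $x$ be maximal with $P_5(x)\le N/7$, or one less for a starred entry. In every case $N-7P_5(x)$ is below $2300$ and is represented by $P_{5,(1,2,3)}$.
\end{rmk}

\begin{table}[p]
\caption{Identities for Cases 1--7}\label{T1}
\small\renewcommand{\arraystretch}{1.25}
$\begin{array}{|c|l|l|c|}\hline
\aaa&\xx&D(\xx)&W\\\hline
(1,1,1,1)&\frac12(s+t,\ r+t,\ r+s)&r^2+s^2+t^2&2\\
(1,1,1,3)&\frac16(2r+s+3t,\ 2r+s-3t,\ 2r-2s)&r^2+s^2+3t^2&6\\
(1,1,2,2)&\frac12(r+s+t,\ r-s+t,\ 2t)&2r^2+3s^2+6t^2&2\\
(1,1,3,3)&\frac12(r+s+t,\ r-s+t,\ 2t)&3r^2+4s^2+12t^2&6\\
(1,1,2,4)&\frac14(r+s+2t,\ r+s-2t,\ r-s)&r^2+2s^2+4t^2&2\\
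(1,2,2,3)&\frac14(4t,\ t-r+s,\ t-r-s)&r^2+2s^2+6t^2&2\\\hline
(1,2,2,4)&\frac13(2r+s,\ r-s+t,\ r-s-t)&4(r^2+s^2+t^2)&48\\
(1,1,3,4)&\frac16(3t-r+s,\ 3t+r-s,\ r+s+t)&r^2+s^2+3t^2&4\\
(1,2,3,3)&\frac13(r+2s+t,\ r-s+t,\ 2t)&2(r^2+3s^2+3t^2)&9\\\hline
(1,1,2,8)&\frac16(3r+3t,\ 3t-r+4s,\ 3t-r-2s)&4(r^2+2s^2+2t^2)&24\\
(1,2,3,6)&\frac13(r+s-2t,\ r+s+t,\ r-s)&4(r^2+2s^2+2t^2)&24\\
(1,2,4,5)&\frac16(12t,\ 4s+2t,\ s+2t-3r)&8(r^2+s^2+5t^2)&96\\\hline
(1,2,3,9)&\frac13(3t-2r-s,\ 3t+r-s,\ s+2t)&10(r^2+s^2-st+4t^2)&45\\
(1,2,4,8)&\frac16(2r-5s-3t,\ 2r+s+3t,\ 3t-3s)&4(r^2+5s^2+5t^2)&32\\\hline
\end{array}$
\end{table}

\begin{table}[p]
\caption{Genera for Case 8. The column $\mu$ gives the factors $\mu_p$ at the odd primes dividing the discriminant, in increasing order of $p$.}\label{T2}
\footnotesize\setlength{\arraycolsep}{3pt}\renewcommand{\arraystretch}{1.15}
$\begin{array}{|c|c|l|c|l|c|c|c|c|}\hline
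\aaa&m&F&|O(F)|&\bm u_1,\bm u_2,\bm u_3&\text{type}&\mu&q&W\\\hline
(1,1,1,2)&2&[2,2,2,-1,-1,-1]&12&(1,0,0),(0,1,0),(0,0,1)&\rm a&2&5&1\cdot2\\
(1,1,1,4)&2&[3,3,3,-1,-1,-1]&12&(1,0,0),(0,1,0),(0,0,1)&\rm d&4&&2\cdot2\\
(1,1,2,3)&2&[3,3,5,-2,-2,-1]&4&(1,0,0),(0,1,0),(0,0,1)&\rm a&2\cdot3&7&1\cdot2\\
(1,2,2,2)&2&[3,5,5,-4,-2,-2]&12&(1,0,0),(0,1,0),(0,0,1)&\rm c&4&&2\cdot3\\
(1,1,2,6)&12&[2,3,5,0,0,2]&8&(1,1,1),(2,0,0),(0,2,-1)&\rm e&2&5&6\cdot2\\
(1,1,2,9)&18&[2,5,5,-3,-1,-1]&4&(1,1,1),(2,-1,-1),(-1,2,-1)&\rm a&6&13&9\cdot2\\
(1,1,3,5)&3&[3,7,27,-6,-2,-2]&4&(0,1,0),(0,0,1),(3,0,0)&\rm b&6&5&6\cdot2\\
(1,1,3,7)&4&[8,11,11,-2,-4,8]&4&(1,0,1),(2,0,0),(0,2,0)&\rm b&2\cdot3&7&12\cdot3\\
(1,2,2,5)&4&[4,11,15,10,0,-4]&4&(0,1,0),(2,0,1),(2,0,-1)&\rm b&6&5&2\cdot4\\\hline
(1,1,3,6)&18&[1,3,11,0,0,1]&8&(1,1,0),(2,-1,0),(1,1,3)&\rm a&5&11&9\cdot2\\
&&[4,4,4,-3,-3,-3]&12&\text{Lemma \ref{cover}}&&&&\\
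(1,2,2,6)&24&\text{the same two forms}&&(1,1,0),(1,1,2),(4,-2,0)&\rm a&5&11&24\cdot2\\
(1,2,4,4)&32&\text{the same two forms}&&(-1,1,0),(2,2,0),(2,2,4)&\rm a&5&11&32\cdot2\\\hline
(1,2,3,4)&3&[7,7,20,0,0,6]&8&(1,1,0),(0,0,-1),(2,-1,0)&\rm h&3&&6\cdot1\\
&&[3,7,40,0,0,-2]&4&(1,0,0),(0,0,1),(1,3,1)&&&&\\\hline
(1,2,3,8)&12&[4,7,7,0,0,0]&16&(1,1,1),(2,-1,0),(1,1,-1)&\rm f&3&7&6\cdot4\\
&&[2,11,11,8,-2,-2]&8&(0,1,0),(0,0,2),(3,0,1)&&&&\\\hline
(1,2,4,6)&12&[1,13,13,0,0,0]&16&(1,0,0),(0,2,-1),(1,2,2)&\rm c&7&&12\cdot3\\
&&[3,9,9,-8,-2,-2]&12&(0,0,1),(3,0,0),(-1,2,0)&&&&\\\hline
(1,2,4,7)&36&[6,10,13,-4,-2,-4]&2&(0,3,0),(0,0,3),(6,0,0)&\rm g&12&7&18\cdot6\\
&&[3,5,49,0,0,-2]&4&(2,0,-1),(2,0,2),(2,9,2)&&&&\\\hline
(1,2,3,7)&6&[5,5,13,0,0,3]&8&(1,1,0),(0,0,-1),(2,-1,0)&\rm a&3\cdot7&7&3\cdot3\\
&&[2,5,33,-6,-2,-1]&2&(1,0,0),(0,0,1),(0,3,0)&&&&\\
&&[5,8,8,3,2,2]&4&\text{Lemma \ref{cover}}&&&&\\\hline
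(1,1,2,7)&18&[5,5,9,-2,-2,-1]&4&(3,0,0),(0,3,0),(0,0,3)&\rm a&3\cdot6&7&9\cdot3\\
&&[1,3,77,0,0,1]&8&(1,1,0),(2,-1,0),(2,2,9)&&&&\\
&&[1,11,22,11,0,0]&8&(0,0,1),(3,-3,0),(6,3,1)&&&&\\
&&[5,20,20,-37,2,2]&4&\text{Lemma \ref{cover}}&&&&\\\hline
(1,2,3,5)&24&[4,4,11,0,0,3]&8&(2,2,0),(0,0,-2),(4,-2,0)&\rm a&3\cdot5&11&24\cdot2\\
&&[3,4,15,-3,-2,-2]&4&(0,2,0),(0,0,2),(6,0,0)&&&&\\
&&[1,11,14,0,1,0]&8&(0,0,1),(4,-2,0),(4,4,2)&&&&\\
&&[1,3,55,0,0,1]&8&(0,0,-1),(0,2,0),(12,2,2)&&&&\\\hline
\end{array}$
\end{table}

\begin{table}[p]
\caption{The non-empty sets $E_\aaa$, from \cite{JK}}\label{T3}
\small
$\begin{array}{|cl|cl|cl|}\hline
(1,1,1,1)&9,21,31,43,55,89&(1,1,3,4)&11,18,81&(1,2,3,6)&63\\
(1,1,1,3)&19&(1,1,3,5)&19&(1,2,3,8)&31,63\\
(1,1,1,4)&8&(1,1,3,7)&14,18&(1,2,3,9)&42\\
(1,1,2,7)&28&(1,2,2,2)&8,43,67,135&(1,2,4,4)&17\\
(1,1,2,8)&39&(1,2,2,3)&33&(1,2,4,5)&13\\
(1,1,2,9)&18&(1,2,2,5)&23,33&&\\
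(1,1,3,3)&14&(1,2,3,3)&34,99&&\\\hline
\end{array}$
\end{table}

\clearpage
\begin{thebibliography}{99}
\bibitem{B} M. Bhargava, \emph{On the Conway--Schneeberger fifteen theorem}, Contemp. Math. 272 (2000), 27--37.
\bibitem{BK} W. Bosma and B. Kane, \emph{The triangular theorem of eight and representation by quadratic polynomials}, Proc. Amer. Math. Soc. 141 (2013), 1473--1486.
\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Low-dimensional lattices IV. The mass formula}, Proc. Roy. Soc. London Ser. A 419 (1988), 259--286.
\bibitem{D} L. E. Dickson, \emph{Modern Elementary Theory of Numbers}, University of Chicago Press, 1939.
\bibitem{J} B. W. Jones, \emph{Representation by positive ternary quadratic forms}, thesis, University of Chicago, 1928.
\bibitem{JK} J. Ju and D. Kim, \emph{The pentagonal theorem of sixty-three and generalizations of Cauchy's lemma}, arXiv:2010.16123; Forum Math., doi:10.1515/forum-2023-0014.
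\bibitem{K} I. Kaplansky, \emph{The first nontrivial genus of positive definite ternary forms}, Math. Comp. 64 (1995), 341--345.
\bibitem{KS} D. Krachun and Z.-W. Sun, \emph{On sums of four pentagonal numbers with coefficients}, Electron. Res. Arch. 28 (2020), 559--566.
\bibitem{MS} X.-Z. Meng and Z.-W. Sun, \emph{Sums of four polygonal numbers with coefficients}, Acta Arith. 180 (2017), 229--249.
\bibitem{N} M. B. Nathanson, \emph{A short proof of Cauchy's polygonal number theorem}, Proc. Amer. Math. Soc. 99 (1987), 22--24.
\bibitem{O} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.
\end{thebibliography}
\end{document}
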